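# On the accuracy of trajectory retrodiction in CP-violation experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove explicit finite-time bounds on the error made when the pions from a decaying kaon are traced back along straight lines. The bounds hold for the entangled decay state, for general kaon wave packets and for any short-range decay interaction. The Bohmian decay time is recovered with an error whose leading constant is optimal, and wave packet spreading affects the vertex only logarithmically. We also bound the false CP-violation signal, without using trajectories. The results extend to relativistic kinematics on the null plane.

## I. Introduction

Bohmian mechanics [1] supplements the wave function $\psi$ with actual particle positions $Q_i$. These are distributed according to $|\psi|^2$ and move in time $s$ according to

$$\frac{dQ_i}{ds}=\frac1{m_i}\,\mathrm{Im}\frac{\nabla_i\psi}{\psi}\qquad(\hbar=c=1).\tag{1}$$

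One can therefore ask whether a vertex reconstructed from detector readings is the place from which the particles actually came.

Home and Majumdar [2] raised this question for the discovery of CP violation [3]. They justified straight trajectories by inserting plane waves into (1), argued that the inference of CP violation needs the Bohmian interpretation, and left the effect of wave packet spreading open. They later estimated that a kaon packet of initial size 1 fm spreads to $10^5$ m, and concluded that this obstructs an unambiguous inference [4]. However, neither a plane wave nor a narrow packet describes the pions. Their state is an entangled spherical wave, whose length is set by the kaon lifetime.

The closest rigorous result we know is that of Römer, Dürr and Moser [5]. For one particle scattered by a short-range potential, they show that Bohmian trajectories become straight at sufficiently late times. Their constants are not explicit, and their result does not reach back to the interaction region, which is the part that retrodiction needs.

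In this paper we control the whole path from vertex to detector (Theorem 1) and compare it with measured tracks (Theorem 2). We then show that the reconstructed decay times reproduce the decay law, however much the kaon packet spreads (Theorem 3).

## II. The two-pion decay experiment

A superposition of $K_S$ and $K_L$ is produced at time $0$, and a pion pair is examined at time $t$. If CP is conserved, only $K_S$ can yield the pair. The signal of CP violation is a pair whose reconstructed decay time greatly exceeds the lifetime $\tau_S$.

Let $X$ be the centre of mass of the pair and $x_1-x_2=rn$, with $|n|=1$. Put $M=m_1+m_2$ and $\mu=m_1m_2/M$. We allow unequal masses and dimension $d=2$ or $3$, because the relativistic case will need this. Since the kaon has no spin, the wave function of the pair does not depend on $n$. We make three assumptions.

(a) The Hamiltonian on $L^2(\mathbb R^d)\otimes\mathcal K$ is

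$$H=P^2/2M+h,\tag{2}$$

where $P$ is the total momentum and $h$ is self-adjoint on $\mathcal K=L^2(a,\infty)\oplus\mathcal K'$. The first summand, with projector $\Pi$, holds the reduced radial wave function of the pair at separations $r>a$. Everything else lies in $\mathcal K'$: both kaon states, closer pairs, and all other decay channels.

(b) The decay interaction has range at most $a$. That is, for $\chi$ in the domain of $h$,

$$\Pi h\chi=\frac1{2\mu}\big(p^2+W(r)\big)\Pi\chi,\qquad p=-i\partial_r .\tag{3}$$

Here $W$ is real and smooth, and $rW$, $rW'$ and all derivatives of $W$ are bounded. Nothing else is assumed about $h$.

(c) The normalized initial state is a finite sum $\Psi_0=\sum_j\phi_j\otimes\chi_j$ with $\Pi\chi_j=0$. The $\phi_j$ are Schwartz functions, and the $\chi_j$ lie in the domain of every power of $h$.

For example, these assumptions hold when the kaon states are coupled to the pions by smooth form factors supported in $0<r<a$.

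Write $u_s=\Pi\Psi_s$, so that the pair wave function is $\psi_s\propto r^{-(d-1)/2}u_s$. By (3) and (c), $u$ is smooth in $(X,r,s)$, and its derivatives are square integrable in $(X,r)$. The *decay law* of the channel is $N(s)=\|u_s\|^2$.

Let $E=k^2/2\mu>0$ be the nominal energy release and $v=k/\mu$ the nominal relative speed. The energy spread $\delta$ of the emitted pairs is defined by

$$\delta^2=\frac1t\int_0^t\|\Pi(h-E)\Psi_s\|^2ds\ \le\ \|(h-E)\Psi_0\|^2 .\tag{4}$$

Choose $A,B\ge0$ with $(r-a)W\ge-A$ and $((r-a)W)'\le B$, and set

$$\zeta^2=\frac{\delta^2}{E^2}+\frac{2B}{k^2}+\frac{2A}{k^2vt}.\tag{5}$$

For free pions in $d=3$ we have $W=0$ and $\zeta=\delta/E$. For the Coulomb attraction of $\pi^+\pi^-$ we have $W=-2\mu\alpha/r$, and may take $A=2\mu\alpha$, $B=0$.

Finally, let $x_0$ and $V_0$ be the means of $X$ and $P/M$ in $\Psi_0$. Put $\sigma_X=\|(X-x_0)\Psi_0\|$, $\sigma_V=\|(P/M-V_0)\Psi_0\|$ and

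$$\Delta=2\sigma_X\ln\!\Big(1+\frac{\sigma_Vt}{\sigma_X}\Big).\tag{6}$$

The packet spreads by about $\sigma_Vt$, but the vertex will be affected only through $\Delta$.

## III. Bohmian trajectories

We first show that a small energy spread forces the pair to be outgoing with momentum close to $k$. The estimate is a time-dependent form of the Sommerfeld radiation condition. Its proof adapts the multiplier method used for the stationary condition [6]; time-dependent approaches to radiation conditions are developed in [7].

**Lemma.** *The function $w=(p-k)u$ satisfies*

$$\int_0^t\Big\|\frac{w_s}{k}\Big\|^2ds+2\,\Big\|\sqrt{\frac{r-a}{v}}\,\frac{w_t}{k}\Big\|^2\le t\zeta^2 .\tag{7}$$

*Proof.* Put

$$f=2\mu\,\Pi(h-E)\Psi=(p+k)w+Wu .$$

Multiplying $u$ by $e^{is(P^2/2M+E)}$ changes none of the inner products below, so we may assume $\partial_su=-if/2\mu$. Inner products are antilinear in the first entry. Let $\lambda(r)=\min(r-a,L)$ and

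$$G=\langle w,\lambda w\rangle+\langle u,\lambda Wu\rangle .$$

Since $\lambda(a)=0$, integrations by parts give no boundary terms. This is why the dynamics at $r\le a$ never enters. We obtain

$$\mu\,\frac{dG}{ds}=\mathrm{Im}\langle(p-k)(\lambda w),f\rangle+\mathrm{Im}\langle\lambda Wu,f\rangle .$$

Now $(p-k)(\lambda w)=\lambda(f-2kw-Wu)-i\lambda'w$. Hence

$$\mu\,\frac{dG}{ds}=\mathrm{Re}\langle\lambda'w,f\rangle-2k\,\mathrm{Im}\langle\lambda w,f\rangle .$$

Two further integrations by parts give

$$\mathrm{Im}\langle\lambda w,pw\rangle=\tfrac12\langle w,\lambda'w\rangle,\qquad \mathrm{Im}\langle\lambda w,Wu\rangle=-\tfrac12\langle u,(\lambda W)'u\rangle .$$

Therefore

$$\mu\,\frac{dG}{ds}=\mathrm{Re}\langle\lambda'w,f\rangle-k\langle w,\lambda'w\rangle+k\langle u,(\lambda W)'u\rangle .\tag{8}$$

Integrate (8) over $[0,t]$, using $G(0)=0$, and let $L\to\infty$. The term $\langle w_t,\lambda w_t\rangle$ converges monotonically, and the others by dominated convergence. With the definitions of $A$ and $B$,

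$$\mu\|\sqrt{r-a}\,w_t\|^2+k\!\int_0^t\!\|w\|^2ds\le\int_0^t\!\big(\|w\|\|f\|+kB\|u\|^2\big)ds+\mu A\|u_t\|^2 .$$

Use $\|w\|\|f\|\le\frac k2\|w\|^2+\frac1{2k}\|f\|^2$ and multiply by $2/k^3$. The left side of (7) is then at most

$$\int_0^t\Big(\frac{\|f\|^2}{k^4}+\frac{2B}{k^2}\|u\|^2\Big)ds+\frac{2A}{k^2v}\|u_t\|^2 .\tag{9}$$

By (4), (5) and $\|u\|\le1$, this is at most $t\zeta^2$. ∎

For $r>a$, equation (1) says that $n$ is constant and that the actual centre of mass and separation obey

$$\dot X=\frac1M\mathrm{Re}\frac{Pu}{u},\qquad \dot R=\frac1\mu\mathrm{Re}\frac{pu}{u}=v+\frac1\mu\mathrm{Re}\frac wu .\tag{10}$$

We write $\mathbb E$ for the expectation restricted to runs in which a pair with $r>a$ is present at time $t$, and $\mathrm{rms}(Z)=(\mathbb E|Z|^2)^{1/2}$. For a subset of runs of probability $q$, the conditional root mean square is at most $\mathrm{rms}(Z)/\sqrt q$.

Follow a trajectory backwards from $t$. Let $(T,t]$ be the maximal interval on which it exists in the region $r>a$, $u\ne0$. The flow is injective and transports $|u|^2$, so for every function $g\ge0$,

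$$\mathbb E\big[1_{T<s}\,g(X(s),R(s))\big]\le\int g\,|u_s|^2\,dX\,dr .\tag{11}$$

The argument of [8] now shows how the trajectory ends. By (11), its expected length is finite. So is the expected variation of $\ln|u|$ along it, which is bounded by the integral of $|u||\partial_su|+|Pu|^2/M+|pu|^2/\mu$. Almost every trajectory thus has a limit as $s\downarrow T$, and $u\neq0$ there. Maximality forces $R(T)=a$, and $u_0=0$ forces $T>0$.

We call $T$ the *decay time* and $X(T)$ the *decay vertex*. As in [9], $T$ is the time of the last exit from the interaction region. Its definition needs no account of how the pions are created.

Put $s_*=\sigma_X/\sigma_V$ and $x_*=x_0-s_*V_0$. To a configuration $x$ at time $t$ assign the velocities

$$V(x)=\frac{X-x_*}{t+s_*},\qquad F_1(x)=V+\frac{kn}{m_1},\qquad F_2(x)=V-\frac{kn}{m_2}.$$

The retrodicted lines and the reconstructed decay time are

$$L_i(s)=Q_i(t)-(t-s)F_i(Q(t)),\qquad \hat T=t-\frac{R(t)-a}{v}.\tag{12}$$

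**Theorem 1.** *Under (a)–(c), for every $t>0$,*

$$\mathrm{rms}(\hat T-T)\le t\zeta,\tag{13}$$

$$\mathrm{rms}\Big(\sup_{T\le s\le t}|Q_i(s)-L_i(s)|\Big)\le\Delta+vt\zeta,\tag{14}$$

$$\mathrm{rms}\big(X(T)-x_0-T\,V(Q(t))\big)\le\Delta+\sigma_X .\tag{15}$$

*The right side of (13) cannot be replaced by $Ct\zeta$ with a universal constant $C<1$.*

Thus (14) justifies straight pion trajectories, and (15) justifies the use of a straight kaon flight from source to vertex.

*Proof.* Let $J=\int_T^t|\dot R/v-1|\,ds$. By the Cauchy–Schwarz inequality, (10), (11) and (7),

$$\mathbb EJ^2\le t\int_0^t\|w_s/k\|^2ds\le t^2\zeta^2 .$$

Since $\hat T-T=\int_T^t(1-\dot R/v)\,ds$, this proves (13). Also $|R(s)-R(t)+v(t-s)|\le vJ$ on $[T,t]$.

For the centre of mass we use a mean-square argument of the kind Carlen introduced in stochastic mechanics [10]. The operator

$$C_s=(s+s_*)P/M-(X-x_*)$$

is a constant of the motion and commutes with $\Pi$. Since $C_0=s_*(P/M-V_0)-(X-x_0)$, we have $\|C_su_s\|\le2\sigma_X$. Along a trajectory put

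$$\xi(s)=(s+s_*)\dot X-(X-x_*)=\mathrm{Re}(C_su/u).$$

The derivative of $(X(s)-x_*)/(s+s_*)$ is $\xi/(s+s_*)^2$. Hence, with $V=V(Q(t))$,

$$|X(s)-X(t)+(t-s)V|=(s+s_*)\Big|\int_s^t\frac{\xi(s')\,ds'}{(s'+s_*)^2}\Big|\le\int_T^t\frac{|\xi(s')|\,ds'}{s'+s_*}.\tag{16}$$

By (11) and Minkowski's inequality, the last expression has rms at most $2\sigma_X\ln(1+t/s_*)=\Delta$. As $Q_{1,2}=X\pm(\mu/m_{1,2})Rn$, this proves (14).

Next, $X(t)-(t-T)V=x_0+TV+s_*(V-V_0)$, and

$$\mathrm{rms}(V-V_0)\le\frac{\|(X-x_0-tV_0)\Psi_t\|}{t+s_*}\le\frac{\sigma_X+t\sigma_V}{t+s_*}=\sigma_V .$$

Together with (16) at $s=T$, this proves (15).

For optimality take $W=0$ and $h=p^2/2\mu$ on the half-line, with a Dirichlet condition. Take a product state with

$$\chi(r)\propto\beta(r/a)\big(\sqrt\varrho+\sqrt{1-\varrho}\;e^{ikr}\big),$$

where $\beta$ is a smooth bump supported in $(0,1)$ and $0<\varrho<1$. The probability lying beyond a radial trajectory is conserved, so $N(T)$ is uniformly distributed on $(0,N(t))$. Since $N(s)\to1$, it follows that $T/t\to0$ in probability as $t\to\infty$. For free motion $R(t)/t$ converges in law to $|p|/\mu$. Fatou's lemma gives

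$$\liminf_{t\to\infty}t^{-2}\,\mathbb E(\hat T-T)^2\ge\big\langle(1-|p|/k)^2\big\rangle_\chi ,$$

whereas $\zeta^2\le\langle(1-p^2/k^2)^2\rangle_\chi$. As $a\to\infty$, the law of $|p|$ converges with all its moments to weight $\varrho$ at $0$ and weight $1-\varrho$ at $k$. Both expectations therefore tend to $\varrho$. ∎

## IV. Measured tracks

An experiment uses measured momenta, which need not equal $m_i\dot Q_i$, and its position measurement disturbs the pions. We now include both effects.

At time $t$ an impulsive von Neumann coupling shifts two pointers by the pion positions. It leaves $Q(t)$ unchanged and produces the state

$$\Phi(x,y)=\psi_t(x)\,\gamma(y_1-x_1)\,\gamma(y_2-x_2).$$

Here $\gamma$ is smooth, normalized and supported in a ball of radius $b$, and we put $\kappa=\|\nabla\gamma\|$. The readings $Y_i$ satisfy $|Y_i-Q_i(t)|\le b$. The momenta $p_i$ are then measured, with the pointers left in place. The measured tracks are

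$$\ell_i(s)=Y_i-(t-s)p_i/m_i .$$

Let $\mathcal A$ be the event that a pair is registered with $|Y_1-Y_2|\ge r_1$, where $r_1\ge2a+4b$.

**Theorem 2.** *The measured tracks satisfy*

$$\mathrm{rms}\Big(1_{\mathcal A}\sup_{T\le s\le t}|\ell_i(s)-Q_i(s)|\Big)\le2\Delta+vt\zeta\Big(1+\sqrt{\frac{vt}{r_1}}\Big)+b\Big(3+\frac{8vt}{r_1}\Big)+\frac t\mu\Big(\kappa+\frac2{r_1}\Big).\tag{17}$$

Since $|Q_i(T)-X(T)|\le a$, both tracks pass close to the actual vertex.

*Proof.* On $\mathcal A$, the support of $\Phi$ has $r-a\ge r_1/2$ and $|n(y)-n(x)|\le4b/r_1$. Hence

$$t\,|F_i(y)-F_i(x)|\le b',\qquad b'=b(1+4vt/r_1).$$

The joint law of $(Y,p_i)$ is given by the Born rule for $\Phi$. The product rule and the triangle inequality yield

$$t\,\mathrm{rms}\Big(1_{\mathcal A}\Big(\frac{p_i}{m_i}-F_i(Y)\Big)\Big)\le t\,\Big\|1_{r-a\ge r_1/2}\Big(\frac{p_i}{m_i}-F_i(x)\Big)\psi_t\Big\|+b'+\frac{t\kappa}{\mu}.\tag{18}$$

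In terms of the reduced function, $(p_i/m_i-F_i)\psi_t$ is

$$\frac{C_tu_t}{t+s_*}\pm\frac n{m_i}\Big(w_t+\frac{i(d-1)}{2r}u_t\Big).$$

Its three terms contribute to (18) at most $2\sigma_Xt/(t+s_*)\le\Delta$, then $vt\zeta\sqrt{vt/r_1}$ by the second term of (7), and finally $2t/\mu r_1$. In each accepted run,

$$|\ell_i(s)-L_i(s)|\le b+b'+t\,|p_i/m_i-F_i(Y)| .$$

Adding (14) gives (17). ∎

The dependence on the kaon packet cannot be removed. Take a product state with $\phi(X)\propto\beta(X/L)\cos(q\cdot X)$, where $\beta$ is a real bump, and let $L\to\infty$. On $[0,t]$ the evolved packet differs from $e^{-isq^2/2M}\phi$ by an amount tending to zero in $H^1$. Its current therefore tends to zero in $L^1$, and the Bohmian centre of mass stays at rest.

The measured total momentum is nevertheless $\pm q$. Up to instrumental errors, the centre of mass of the tracks misses $X(T)$ by $|q|(t-T)/M$, while $\Delta\to2|q|t/M$. Thus the plane wave argument of [2] fails already for a superposition of two plane waves. This is a mismatch of the type discussed by Englert et al. [11].

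## V. The inference of CP violation

The time $\hat T$ is a function of the pion positions at a single instant, so it is an ordinary quantum observable. The next result uses only the Born rule for it.

**Theorem 3.** *Let $c$ be a bounded real function with Lipschitz constant at most $1/\theta$. Put*

$$\omega=t\zeta/\theta,\qquad I(s)=\int_0^sc(s')^2\,dN(s'),\qquad I_*=\max_{0\le s\le t}I(s).$$

*Then, whatever the kaon packet,*

$$\big|\mathbb E\,c(\hat T)^2-I(t)\big|\le2\omega\sqrt{I_*}+4\omega^2 .\tag{19}$$

*Moreover, if $N(s)-N(s')\le\nu$ whenever $t_0\le s'\le s\le t$, where $0\le t_0\le t$, then*

$$\mathrm{Prob}(\hat T\ge t_0+\theta)\le\big(\sqrt\nu+2\omega\big)^2 .\tag{20}$$

*Proof.* Let

$$D(s)=\int c\Big(s-\frac{r-a}v\Big)^2|u_s|^2\,dX\,dr,$$

so that $D(0)=0$ and $D(t)=\mathbb E\,c(\hat T)^2$. The radial current is $v|u|^2+\mathrm{Re}(\bar uw)/\mu$, and its flux through $r=a$ is $N'(s)$. The continuity equation gives

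$$D'(s)=c(s)^2N'(s)-2\,\mathrm{Re}\langle cu,c'w/k\rangle ,$$

where $c$ and $c'$ in the inner product are evaluated at $s-(r-a)/v$. Let $D_*=\max_{0\le s\le t}D(s)$. By (7), $\int_0^t\|w/k\|\,ds\le t\zeta$, and so

$$|D(s)-I(s)|\le2\omega\sqrt{D_*}.$$

Thus $D_*\le I_*+2\omega\sqrt{D_*}$, which implies $\sqrt{D_*}\le\sqrt{I_*}+2\omega$. This proves (19).

For (20), let $c$ equal $0$ before $t_0$, equal $1$ after $t_0+\theta$, and be linear in between. Then $I(s)=0$ for $s\le t_0$, and afterwards

$$I(s)=\int_{t_0}^s[N(s)-N(s')]\,d(c^2)(s')\le\nu .$$

The probability in (20) is at most $D_*$. ∎

No positivity of the flux and no exponential law has been assumed. In particular, (19) covers $K_S$–$K_L$ interference. If CP is conserved, $\nu$ is the residual $K_S$ yield after $t_0$, and (20) bounds the false signal.

The actual pions are relativistic, so before inserting numbers we pass to null-plane dynamics, whose transverse part is exactly Galilean [12]. At fixed $P^+$, evolution in the kaon proper time $s=M_Kx^+/P^+$ is generated by $(P_\perp^2+\mathcal M^2)/2M_K$, where $\mathcal M$ is the mass operator. A free pair with longitudinal momentum fractions $z$ and $1-z$ has

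$$\mathcal M^2=\frac{p_\perp^2+m_\pi^2}{z(1-z)},$$

with $p_\perp$ the relative transverse momentum. We assume this form at transverse separations $r>a$, dropping the Coulomb tail. For each $z$ we then recover (2) and (3), with $d=2$, $h-E=(\mathcal M^2-M_K^2)/2M_K$, and

$$m_1=zM_K,\quad m_2=(1-z)M_K,\quad k^2=z(1-z)M_K^2-m_\pi^2,\quad W=-\frac1{4r^2}.$$

Here $A=1/(16a)$ and $B=1/(108a^2)$. The Bohmian variables are the transverse positions, guided by (1), and the fraction $z$, which is constant for $r>a$. We include in $\Pi$ an acceptance cut $k\ge k_0>0$.

Inequality (9) uses only the equation for $r>a$. It therefore holds for each $z$ and can be integrated over $z$. Since $\mu\le M_K/4$, this gives (7) with

$$\zeta^2=\Big(\frac{M_K\delta}{2k_0^2}\Big)^2+\frac1{54k_0^2a^2}+\frac{M_K}{32k_0^3at}.\tag{21}$$

The three proofs now apply with an additional integration over $z$. On the right sides of (14) and (17), $\mu$ is replaced by its minimum, and $v=kM_K/(k^2+m_\pi^2)$ by its upper bound $M_K/2m_\pi<1.8$.

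Take $t=600\,\tau_S\approx16$ m, $k_0=100$ MeV and $a=1$ nm, with particle data from [13]. A Breit–Wigner line of width $\Gamma_S=7.4\times10^{-6}$ eV, cut off at $\Lambda=1$ GeV, has variance about $\Gamma_S\Lambda/\pi$. We accordingly adopt $\delta=50$ eV. Then $\zeta<1.3\times10^{-6}$, so

$$t\zeta<10^{-3}\,\tau_S,\qquad vt\zeta<40\ \mu\mathrm m .$$

Even with the values $\sigma_X=1$ fm and $\sigma_Vt=10^5$ m of [4], equation (6) gives $\Delta<100$ fm. Spreading is harmless because it correlates position with velocity, and retrodiction uses exactly this correlation.

Now take $t_0=\theta=100\,\tau_S$, so that $\omega<7.8\times10^{-6}$. With CP conserved and exponential decay, $\nu\le e^{-100}$, and (20) gives

$$\mathrm{Prob}(\hat T\ge200\,\tau_S)<2.5\times10^{-10}.\tag{22}$$

The measured branching ratio of $K_L\to\pi^+\pi^-$ corresponds to about $3\times10^{-4}$ per initial $K^0$ in the same window and acceptance. This exceeds (22) by six orders of magnitude. If $\delta$ were a hundred times larger, the bound would still be below one per cent of the signal. Among the rare signal events themselves, (13) gives a conditional error in the decay time below $0.05\,\tau_S$.

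## VI. Concluding remarks

Nearly straight Bohmian trajectories were seen numerically in a barrier model of decay by Nogami, Toyama and van Dijk [9]. Struyve et al. [14] computed trajectories for a simplified two-particle decay state. Kaimal and Tumulka [15] compared Bohmian arrival times and places with detected ones, asymptotically, for free particles in the far field. The bounds obtained here hold at finite times, extend back to the vertex, and do not depend on a model of the decay.

Their limits should be kept in view. The spread $\delta$ and the decay law $N$ are inputs, which we have not derived from the Standard Model. Any non-exponential tail of the $K_S$ decay must be included in $\nu$. The detection is idealized as instantaneous, and photon emission is ignored. The null-plane treatment has exact relativistic kinematics, but its guidance law singles out a foliation.

Within these limits, the question left open in [2] is answered. Wave packet spreading does not affect the distribution of $\hat T$, and for kaons produced in small packets the measured tracks lead back to the actual Bohmian vertex. Theorem 3 also shows that CP violation can be inferred without trajectories. What Bohmian mechanics adds is the statement, made quantitative in Theorems 1 and 2, that individual pairs came from where the reconstruction places them.
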